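\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bfH{{\bf H}}
\newcommand\bfM{{\bf M}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\wcA{\widehat{\mathcal A}}
\newcommand\tcC{\widetilde{\mathcal C}}
\newcommand\ucC{\underline{\mathcal C}}
\newcommand\ucS{\underline{\mathcal S}}
\newcommand\ucU{\underline{\mathcal U}}
\newcommand\tucC{\widetilde{\underline{\mathcal C}}}
\newcommand\rmod{\text{\rm mod-}}
\newcommand\lmod{\text{\rm -mod}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
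\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Algebraic groups and principal ideal domains]
{Commutative algebraic groups up to isogeny\\ and principal ideal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the isogeny category of commutative algebraic groups over a field $k$ is equivalent to the category of all modules of finite length over a non-commutative principal ideal domain if and only if $k$ is infinite. For a finite field, a product of two such domains suffices. The quasi-compact group schemes correspond, contravariantly, to torsion modules over the same ring. This strengthens a theorem of Brion, and repairs it for the fields where it fails as stated.
\end{abstract}

\maketitle

\tableofcontents

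\section{Introduction}

This paper is concerned with the description by modules of the category $\ucC$ of commutative algebraic groups up to isogeny over a field $k$. One obtains $\ucC$ from the abelian category $\cC$ of commutative $k$-group schemes of finite type by killing the subcategory $\cF$ of finite group schemes. The homological dimension of $\cC$ depends on $k$ (see \cite{Serre,Oort,Milne,Br3}), whereas Brion proved in \cite{Br1} that $\ucC$ is always a hereditary category of finite length.

The most familiar categories with these two properties consist of the modules of finite length over a principal ideal domain. Our main result is that \emph{$\ucC$ is equivalent to the category of all modules of finite length over a non-commutative principal ideal domain if and only if $k$ is infinite}. For a finite field one needs a product of two such domains. In both cases, the isogeny category $\tucC$ of quasi-compact group schemes is anti-equivalent to a Serre subcategory of the category of torsion modules. The full statement is Theorem \ref{thm:main} in \S\ref{subsec:main}.

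For unipotent groups in positive characteristic, such a description is classical, the ring being a localization of the Dieudonn\'e ring \cite[V.3.6.7]{DG}. For the whole of $\ucC$, the closest earlier result is the main theorem of Brion's paper \cite[Thm.~3.5]{Br2}. It introduces a ring $R_0$ of triangular matrices, which is neither unital nor noetherian. It asserts that $\ucC$ is equivalent to the category of all $R_0$-modules of finite length, and $\tucC$ to a larger hereditary category of $R_0$-modules.

Besides giving a much better behaved ring, our theorem corrects these two assertions. We show in \S\ref{subsec:comp} that the first equivalence cannot exist if some abelian variety over $k$ has infinite rank, for instance if $k = \overline{\bQ}$ or $\mathbb C$, and that the second one never exists. For $k = \overline{\bQ}$, no basic ring can replace $R_0$. As far as we know, the existence of any ring having $\ucC$ as its category of modules of finite length was therefore unsettled for these fields. Gabriel's general theorem \cite[IV.4]{Gabriel} does not provide one, since it deals with the discrete modules over a topological ring. On the other hand, our ring is built by transfinite induction and is not canonical. Also, the heredity of $\ucC$ is an input of the construction and is not reproved.

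The proof has two parts. We first realize an arbitrary hereditary length category which is linear over a field (Theorem \ref{thm:real}); this settles characteristic $0$. Principal ideal domains with a very small category of torsion modules go back to Cozzens \cite{Cozzens} and Resco \cite{Resco}, and constructions by repeated generic adjunction to Cohn and Schofield \cite{CS}. The tools of \S\S\ref{subsec:pencils} and \ref{subsec:univ} are adapted from Cohn's torsion modules \cite{Cohn}, Schofield's rank functions \cite{Schofield} and Ringel's construction of the generic module \cite{Ringel}.

In characteristic $p > 0$, the category $\ucC$ is not linear over any field, and the $p$-adic completion of the ring is dictated by Dieudonn\'e theory. The second part of the proof embeds the ring obtained for semi-abelian varieties, with dense image, into the completed ring of fractions of the Dieudonn\'e ring. This is where $k$ has to be infinite.

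Section \ref{sec:pid} contains the first part and involves no algebraic groups. Section \ref{sec:app} contains the second part, the main theorem and the comparison with \cite{Br2}.

\medskip

\noindent
{\bf Notation and conventions.}
Apart from $R_0$, rings have a unit. We write $R\lmod$ (resp.~$\rmod R$) for the category of all left (resp.~right) $R$-modules of finite length. A \emph{torsion} module is a union of submodules of finite length.

A \emph{principal ideal domain} is a domain, other than a division ring, in which all left ideals and all right ideals are principal. Over such a ring, the objects of $\rmod R$ are the finite direct sums of modules $R/aR$ with $a \neq 0$, and $\Ext^1_R(?,R)$ is a duality between $\rmod R$ and $R\lmod$ (see \cite{Cohn}). The opposite ring is again a principal ideal domain, so we are free to work with right modules in the proofs. References to \cite{Br2,Br3} are to the arXiv versions.

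\section{A construction of principal ideal domains}
\label{sec:pid}

In this section, $F$ is a perfect field and $\cA$ is a non-zero, essentially small, $F$-linear abelian category which is hereditary and of finite length. We fix an infinite cardinal $\kappa \geq |F|$ which bounds the number of isomorphism classes and the size of all Hom sets of $\cA$. The field $F$ acts centrally on all bimodules.

\subsection{A preliminary embedding}

\begin{lemma}\label{lem:embed}
There is an $F$-algebra $\Lambda$ such that $\cA$ is equivalent to a Serre subcategory of the category of right $\Lambda$-modules, whose objects have finite length and projective dimension at most $1$.
\end{lemma}

\begin{proof}
The category $\Pro(\cA)$ is opposite to a locally noetherian category. Hence it has enough projectives, and products of projectives are projective \cite{Gabriel}. It is hereditary by \cite[Lem.~2.15]{Br3}. For each $X$ in a set of representatives of the objects of $\cA$, choose a projective resolution $0 \to P'_X \to P_X \to X \to 0$. Let $P$ be the product of all the $P_X$ and $P'_X$, and set $\Lambda := \End(P)$ and $\bfH := \Hom(P,?)$.

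The functor $\bfH$ is exact and sends the above resolutions to resolutions by direct summands of $\Lambda$. By Yoneda's lemma, it is bijective on the groups $\Hom$ and $\Ext^1$ between objects of $\cA$. If $X$ is simple, then every morphism $P \to X$ factors through any non-zero one, so that $\bfH(X)$ is simple. Thus $\bfH$ identifies $\cA$ with the category of all modules of finite length whose composition factors are of this form.
\end{proof}

From now on we view $\cA$ as such a category of $\Lambda$-modules. Let $\wcA$ be the class of modules which are the union of a continuous well-ordered chain of at most $\kappa$ submodules, starting at $0$, with successive quotients in $\cA$. This class is stable under submodules, quotients, extensions and direct sums of at most $\kappa$ terms.

\begin{lemma}\label{lem:hat}
Every $Y \in \wcA$ has projective dimension at most $1$, and has at most $\kappa$ submodules lying in $\cA$.
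\end{lemma}

\begin{proof}
By Auslander's lemma \cite[Prop.~3]{Auslander}, a bound on the projective dimensions of the successive quotients of a continuous chain passes to its union. Moreover, induction along the chain gives $|\Hom_\Lambda(X,Y)| \leq \kappa$ for all $X \in \cA$, since $X$ is finitely generated.
\end{proof}

Two submodules $L, L'$ of a $\Lambda$-module are \emph{commensurable} if $(L + L')/(L \cap L')$ lies in $\cA$. This is an equivalence relation, preserved by images and preimages under $\Lambda$-linear maps.

\subsection{Pencils}
\label{subsec:pencils}

Let $D$ be a division $F$-algebra with $|D| \leq \kappa$. A \emph{pencil} $X = (X_0,X_1,\alpha,\beta)$ consists of a left $D$-vector space $X_0$, an $F$-vector space $X_1$ and two $F$-linear maps $\alpha, \beta : X_0 \to X_1$. Morphisms are $D$-linear on $X_0$, $F$-linear on $X_1$, and commute with $\alpha$ and $\beta$. The pencils form an abelian category, with projective generators
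\[ P_0 := (D, D \oplus D), \qquad P_1 := (0,F), \]
where $\alpha,\beta$ are the two inclusions for $P_0$. We have $\Hom(P_i,X) = X_i$.

Denote by $U_X$ and $U'_X$ the kernel and cokernel of $(\alpha,\beta) : X_0 \oplus X_0 \to X_1$. We call $X$ \emph{finite} if the three dimensions in
\[ \rho(X) := \dim_D X_0 - \dim_F U_X + \dim_F U'_X \]
are finite. A finite pencil is finitely generated, and its finitely generated subpencils are finite. By the snake lemma, if two terms of a short exact sequence are finite, then so is the third and $\rho$ is additive. Hence the finite pencils form an abelian subcategory. The non-zero finite subpencils of $P_0$ are $P_0$ and sums of copies of $P_1$. They all satisfy $\rho > 0$, and $\rho(P_0) = \rho(P_1) = 1$.

A finite pencil $S$ is \emph{regular} if $\rho(S) = 0$ and $\rho(S') \geq 0$ for every finite subpencil $S'$; then $\rho \leq 0$ on every finite quotient. The image of a morphism of regular pencils thus has $\rho = 0$. It follows that the regular pencils are stable under kernels, cokernels and extensions. A non-zero regular pencil has $S_0 \neq 0$, so this abelian category is of finite length. Its simple objects will be called \emph{stable}.

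For example, the quotient $S_\alpha$ of $P_0$ by $(0, F\alpha(1))$ is stable, and
\begin{equation}\label{eqn:alpha}
\Hom(S_\alpha,X) = \Ker(\alpha), \qquad \Ext^1(S_\alpha,X) = \Coker(\alpha)
\end{equation}
for any pencil $X$. The same holds for $\beta$.

\begin{lemma}\label{lem:regular}
Let $S$ be a regular pencil and $m := \dim_D S_0$.
\begin{enumerate}
\item[{\rm (i)}] We have $U'_S = 0$ and $\dim_F U_S = m$.
\item[{\rm (ii)}] If $(u_i,u'_i)_{1 \leq i \leq m}$ is a basis of $U_S$, then the $u_i$ and $u'_i$ span $S_0$ over $D$.
\item[{\rm (iii)}] If $S$ is stable, then $\End(S)$ is a finite-dimensional division $F$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U'_S \neq 0$, then $P_1$ is a quotient of $S$. If (ii) fails, then a non-zero $D$-linear form killing the $u_i$ and $u'_i$ makes $P_0$ a quotient of $S$. Both are impossible, which yields (i) and (ii). In (iii), the division ring $\End(S)$ acts on the non-zero finite-dimensional space $U_S$.
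\end{proof}

By (i), we have a projective resolution $0 \to \Pi_1 \to \Pi_0 \to S \to 0$, where $\Pi_1 := (0,U_S)$ and $\Pi_0 := (S_0, S_0 \oplus S_0)$. For any pencil $X$, it yields an exact sequence
\begin{equation}\label{eqn:homext}
0 \to \Hom(S,X) \to \Hom_D(S_0,X_0) \stackrel{\partial}{\to} \Hom_F(U_S,X_1) \to \Ext^1(S,X) \to 0,
\end{equation}
where $\partial(\xi)(u,u') = \alpha \xi(u) + \beta \xi(u')$. In particular, $\Hom(S,?)$ and $\Ext^1(S,?)$ commute with directed unions.

Let $A_0, A_1 \in M_m(D)$ be the matrices whose rows are the coordinates of the $u_i$, resp.~of the $u'_i$, in some basis of $S_0$. They determine $S$, so there are at most $\max(|D|,\aleph_0)$ regular pencils up to isomorphism.

Given a division $F$-algebra $K \supset D$ and $\tau \in K$, let $K_\tau$ be the pencil $(K,K)$ with $\alpha(x) = x$ and $\beta(x) = \tau x$. For $X = K_\tau$, the map $\partial$ is given by the matrix
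\[ A_S(\tau) := A_0 + \tau A_1. \]
We say that $\tau$ is \emph{generic over $D$} if $A_S(\tau)$ is invertible for all regular $S$. Equivalently, $\Hom(S,K_\tau) = 0 = \Ext^1(S,K_\tau)$ for all such $S$.

\subsection{Universal extensions of pencils}
\label{subsec:univ}

A \emph{$\Lambda$-pencil} is a pencil equipped with a right action of $\Lambda$ by endomorphisms. The heredity of $\cA$ enters the construction through the next lemma.

\begin{lemma}\label{lem:hull}
Let $X$ be a $\Lambda$-pencil with $X_1 \in \wcA$. There is a chain of $\Lambda$-pencils $X = X^{(0)} \subset X^{(1)} \subset \cdots$, with union $X^+$, such that:
\begin{enumerate}
\item[{\rm (i)}] Each $X^{(n+1)}/X^{(n)}$ is a direct sum of stable pencils, and its two components lie in $\wcA$.
\item[{\rm (ii)}] $\Hom(S,X^+) = \Hom(S,X)$ for all stable $S$.
\item[{\rm (iii)}] $\Ext^1(S,X^+) = 0$ for all regular $S$.
\end{enumerate}
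\end{lemma}

\begin{proof}
Let $S$ be stable. The ring $\Delta := \End(S)^{\rm op}$ acts on the right on $S$, $\Pi_0$ and $\Pi_1$, so that (\ref{eqn:homext}) is a sequence of $\Delta$-$\Lambda$-bimodules. The bimodule $C_S := \Ext^1(S,X)$ lies in $\wcA$, being a quotient of $X_1^m$. As $F$ is perfect, the finite-dimensional algebra $\Delta$ is separable, and hence $C_S$ is a direct summand of the bimodule $\Delta \otimes_F C_S$. By Lemma \ref{lem:hat}, there is thus a resolution
\[ 0 \longrightarrow B_1 \longrightarrow B_0 \longrightarrow C_S \longrightarrow 0 \]
by projective bimodules.

Comparing it with (\ref{eqn:homext}), we obtain compatible maps $B_0 \to \Hom(\Pi_1,X)$ and $B_1 \to \Hom(\Pi_0,X)$. They give morphisms of $\Lambda$-pencils $\Pi_1 \otimes_\Delta B_0 \to X$ and $\Pi_0 \otimes_\Delta B_1 \to X$, which agree on $\Pi_1 \otimes_\Delta B_1$. The latter is the intersection of their sources in $\Pi_0 \otimes_\Delta B_0$. So they define a morphism on the sum of their sources, and the quotient of $\Pi_0 \otimes_\Delta B_0$ by this sum is $S \otimes_\Delta C_S$. By push-out we get an extension of $\Lambda$-pencils
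\[ 0 \longrightarrow X \longrightarrow X_S \longrightarrow S \otimes_\Delta C_S \longrightarrow 0. \]
Its connecting map $C_S = \Hom(S, S \otimes_\Delta C_S) \to \Ext^1(S,X)$ is the identity. Indeed, if $b \in B_0$ lifts $c \in C_S$, then the image of $c$ is the class of the map $\Pi_1 \to X$ attached to $b$, and this class is $c$.

Let $X^{(1)}$ be the sum of the $X_S$ amalgamated over $X$, where $S$ runs over the isomorphism classes of stable pencils. There are no non-zero morphisms between distinct such $S$. So each connecting map $\Hom(S,X^{(1)}/X) \to \Ext^1(S,X)$ is bijective. Hence $\Hom(S,X^{(1)}) = \Hom(S,X)$, and the map $\Ext^1(S,X) \to \Ext^1(S,X^{(1)})$ is zero.

The components of $X^{(1)}/X$ are direct sums of at most $\kappa$ modules $C_S$, and hence lie in $\wcA$. We may therefore iterate. This gives (i), (ii), and (iii) for stable $S$; the regular case follows by induction on the length.
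\end{proof}

\begin{proposition}\label{prop:generic}
There exist a division $F$-algebra $D' \supset D$ of cardinality at most $\max(|D|,\aleph_0)$ and a non-zero $t \in D'$, generic over $D$, with the following properties. Here $Q := D'_t$.
\begin{enumerate}
\item[{\rm (i)}] The element $1 \in Q_0$ generates a subpencil isomorphic to $P_0$, and $Q/P_0$ is a directed union of regular subpencils.
\item[{\rm (ii)}] If $\Ext^1(S,X) = 0$ for all regular $S$, then every morphism $P_0 \to X$ extends to $Q$.
\item[{\rm (iii)}] If $\tau \in K$ is generic over $D$, then the inclusion $D \subset K$ extends to an embedding $D' \to K$ which sends $t$ to $\tau$.
\item[{\rm (iv)}] If $\dim_F D$ is infinite, then the center of $D'$ is contained in that of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q := P_0^+$ be given by Lemma \ref{lem:hull}, applied with $\Lambda = F$, the category of finite-dimensional vector spaces, and the cardinal $\max(|D|,\aleph_0)$. Extending morphisms along the chain gives (ii). The extension is unique if in addition $\Hom(S,X) = 0$ for all regular $S$.

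Since $\Ext^1(S,?)$ commutes with directed unions, an extension of a regular pencil by a directed union of regular pencils is again such a union. By induction along the chain, $Q/P_0$ is such a union. For regular $S$ we have $\Hom(S,P_0) = 0$, by looking at $\rho$ on the image, and hence $\Hom(S,Q) = 0$. So the restriction $\End(Q) \to \Hom(P_0,Q) = Q_0$ is bijective.

We claim that $\End(Q)$ is a division ring. Every finite subpencil $Y$ of $Q$ is an extension of a finite subpencil of a regular pencil by a finite subpencil of $P_0$. Thus $\rho(Y) \geq 0$. If equality holds, then $Y$ is regular and hence zero.

Now let $f \in \End(Q)$ be non-zero. Then $f(P_0) \neq 0$, so $\rho(f(P_0)) \geq 1$, and $f$ is injective on $P_0$. Choose $Y \supset P_0 + f(P_0)$ such that $Y/P_0$ is regular. Then $\rho(Y) = 1$, and $Y/f(P_0)$ is regular because $\rho \geq 1$ on the non-zero finite subpencils of $Y$. So $f^{-1} : f(P_0) \to P_0$ extends to some $g : Y \to Q$. The endomorphism $g'$ of $Q$ which agrees with $g$ on $P_0$ agrees with it on $Y$, as $\Hom(Y/P_0,Q) = 0$. Hence $g'f$ is the identity on $P_0$, and therefore on $Q$. This proves the claim.

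Set $D' := \End(Q)^{\rm op}$ and identify the right $D'$-module $Q_0$ with $D'$. The left action of $D$ is then given by an embedding $D \to D'$. By (\ref{eqn:alpha}), the maps $\alpha$ and $\beta$ of $Q$ are bijective, and they are right $D'$-linear. Identifying $Q_1$ with $D'$ via $\alpha$, we get $Q = D'_t$ for some $t \neq 0$, which is generic over $D$. It remains to check (iii) and (iv).

(iii) A morphism $Q \to K_\tau$ is determined by its value at $1 \in Q_0$, which is arbitrary. Let $j$ be the one with $j(1) = 1$. For $d \in D'$, the morphisms $q \mapsto j(qd)$ and $q \mapsto j(q)j(d)$ agree at $1$ and hence are equal. So $j$ is a ring homomorphism. It fixes $D$ and sends $t$ to $\tau$.

(iv) Let $z$ be central in $D'$. By (i), there is a smallest regular subpencil $S$ of $Q/P_0$ such that $S_0$ contains the class of $z$. Right multiplication by $d \in D^\times$ is an automorphism of $Q/P_0$, and it preserves $S$ since $zd = dz$. So $U_S$ is a right $D$-vector space of finite dimension over $F$. Thus $U_S = 0$, whence $S = 0$ and $z \in D$.
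\end{proof}

We call $(D',t)$ the \emph{generic extension} of $D$.

\subsection{Frames}

Fix a free right $\Lambda$-module $E$ and a submodule $E'$ such that $E/E'$ is the direct sum of a set of representatives of the objects of $\cA$.

A \emph{frame} is a pair $(D,O)$, where $D$ is a division $F$-algebra with $|D| \leq \kappa$, and $O$ is a $\Lambda$-submodule of $V := D \otimes_F E$ such that
\[ V/O \in \wcA \quad \text{and} \quad (dO + O)/O \in \cA \ \text{ for all } d \in D. \]
Then $dO$ is commensurable with $O$ for all $d \in D^\times$. For example, $(D, D \otimes_F E')$ is a frame.

A \emph{lattice} is a submodule of $V$ which is commensurable with $O$ and contains a finite intersection of translates $dO$, $d \in D^\times$. Lattices are stable under finite sums, finite intersections and the action of $D^\times$. Any submodule between two lattices is a lattice.

A \emph{partial isomorphism} consists of lattices $L_1 \subset M_1$ and $L_2 \subset M_2$ together with an isomorphism of $\Lambda$-modules $\varphi : M_2/L_2 \to M_1/L_1$. It is \emph{realized} by $d \in D^\times$ if $dL_2 = L_1$, $dM_2 = M_1$ and $d$ induces $\varphi$. The frame is \emph{homogeneous} if all partial isomorphisms are realized. By Lemma \ref{lem:hat}, there are at most $\kappa$ partial isomorphisms.

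An \emph{extension} of $(D,O)$ is a frame $(D',O')$ with $D \subset D'$, together with a $D$-$\Lambda$-sub-bimodule $N$ of $V' := D' \otimes_F E$, such that
\[ N \cap V = 0 \quad \text{and} \quad O' = O \oplus N. \]
The map $L \mapsto L' := L \oplus N$ then sends lattices to lattices, commutes with $D^\times$ and preserves the quotients of lattices. So it transports partial isomorphisms, and those which are realized remain so. Extensions are composed by adding the bimodules $N$.

\begin{proposition}\label{prop:step}
Let $\varphi : M_2/L_2 \to M_1/L_1$ be a partial isomorphism of a frame $(D,O)$, and let $(D',t)$ be the generic extension of $D$. Then there is an extension $(D',O')$ in which $t$ realizes $\varphi$.
\end{proposition}

\begin{proof}
Consider the submodule
\[ \Gamma := \{ (x,y) \in M_1 \oplus M_2 \mid \bar x + \varphi(\bar y) = 0 \} \subset V \oplus V \]
and the $\Lambda$-pencil $X := (V, (V \oplus V)/\Gamma)$, where $\alpha$ and $\beta$ are induced by the two inclusions. We have $X_1 \in \wcA$, so Lemma \ref{lem:hull} provides $X^+$. The kernels of $\alpha$ and $\beta$ are $L_1$ and $L_2$, in $X$ and hence in $X^+$ by (\ref{eqn:alpha}).

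For each element $e$ of a basis of $E$, extend to $Q$ the morphism $P_0 \to X^+$ given by $1 \otimes e \in V$. This yields a morphism of $\Lambda$-pencils
\[ \theta : Q \otimes_F E = (V',V',{\rm id},t) \longrightarrow X^+ \]
such that $\theta_0$ is the identity on $V$. Set $N := \Ker(\theta_0)$ and $O' := O \oplus N$. Then $L' = \theta_0^{-1}(L)$ for every lattice $L$, and $V'/O'$ embeds in $X_0^+/O \in \wcA$.

The relations $\theta_1 = \alpha \theta_0$ and $\theta_1 t = \beta \theta_0$ give $\Ker(\theta_1) = L'_1 = tL'_2$. If $x \in M_1$ and $y \in M_2$ satisfy $\bar x = \varphi(\bar y)$, then $\alpha(x) = \beta(y)$, and hence $ty - x \in L'_1$. So $t$ realizes $\varphi$, provided that $(D',O')$ is a frame. To check this, we first show:

\smallskip

$(*)$ \emph{For any regular $S$ and $s \in S_0$, the evaluation at $s$, viewed as a map $\Hom(S,X^+) \to X_0^+/O$, has its image in $\cA$.}

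\smallskip

For a finite set $\Sigma$ spanning $S_0$ over $D$, let $O_\Sigma \subset \Hom_D(S_0,V)$ consist of those $\xi$ with $\xi(\Sigma) \subset O$. If $s = \sum_{\sigma \in \Sigma} d_\sigma \sigma$, then evaluation at $s$ embeds $O_\Sigma/O_{\Sigma \cup \{s\}}$ into $(O + \sum_\sigma d_\sigma O)/O \in \cA$. Hence all the $O_\Sigma$ are commensurable. By (\ref{eqn:homext}), we have
\[ \Hom(S,X) = \{ \xi \in \Hom_D(S_0,V) \mid (\xi(u_i),\xi(u'_i)) \in \Gamma \text{ for all } i \}. \]
As $\Gamma$ is commensurable with $O \oplus O$, Lemma \ref{lem:regular} (ii) shows that $\Hom(S,X)$ is commensurable with the $O_\Sigma$. So $(*)$ holds with $X$ in place of $X^+$, and it suffices to prove that
\[ c(S) := \Hom(S,X^+)/\Hom(S,X) \in \cA. \]

If $S$ is stable, then $c(S) = 0$. In general, consider an exact sequence of regular pencils $0 \to S' \to S \to S'' \to 0$, and let $I$ be the image of $\Hom(S,X)$ in $\Hom(S',X)$. Choose a basis $\Sigma$ of $S_0$ which contains a basis $\Sigma'$ of $S'_0$. Then $O_\Sigma$ maps onto $O_{\Sigma'}$, and hence $\Hom(S',X)/I \in \cA$. We have an exact sequence
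\[ c(S'') \longrightarrow c(S) \longrightarrow \Hom(S',X^+)/I, \]
whose last term is an extension of $c(S')$ by $\Hom(S',X)/I$. So $(*)$ follows by induction on the length of $S$.

Now let $d \in D'$. Choose a subpencil $Y$ of $Q$ containing $P_0$ such that $d \in Y_0$ and $Y/P_0$ is regular. Then $S := Y/(0,F\alpha(1))$ is regular, being an extension of $Y/P_0$ by $S_\alpha$. For any $v \in L'_1 = \Ker(\theta_1)$, the morphism $Q \to X^+$, $q \mapsto \theta(qv)$, kills $\alpha(1)$. It thus induces a morphism $S \to X^+$, whose value at $d$ is $\theta_0(dv)$. By $(*)$, we get $(dL'_1 + O')/O' \in \cA$. As $L'_1$ and $O'$ are commensurable, it follows that $(dO' + O')/O' \in \cA$.
\end{proof}

\begin{proposition}\label{prop:homog}
Let $D_0$ be a division $F$-algebra with $|D_0| \leq \kappa$. There is a homogeneous frame $(D,O)$ such that:
\begin{enumerate}
\item[{\rm (i)}] Every object of $\cA$ is isomorphic to a quotient of two lattices.
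\item[{\rm (ii)}] $D$ is the union of a continuous chain $(D_i)_{i < \kappa}$ starting at $D_0$, where $(D_{i+1},t_i)$ is the generic extension of $D_i$.
\item[{\rm (iii)}] We have $t_i O = O$ for $\kappa$ values of $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first a chain of extensions $(D_i,O_i)_{i < j}$, where $j \leq \kappa$ is a limit ordinal. Let $D$ and $O$ be the unions, and let $N_i$ be the union of the bimodules attached to the extensions of $(D_i,O_i)$ in the chain. Then $O = O_i \oplus N_i$ and $V/O = \bigcup_i V_i/O_i$. So $(D,O)$ is a frame extending all the $(D_i,O_i)$.

A lattice $L$ of this frame is generated by a finite intersection $\bigcap_r d_r O$ and finitely many elements. For large $i$, the $d_r$ lie in $D_i$ and these elements lie in $V_i$; then $L = (L \cap V_i) \oplus N_i$. So every partial isomorphism of $(D,O)$ comes from some $(D_i,O_i)$.

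Choose a surjection $i \mapsto (i',i'')$ from $\kappa$ to $\kappa \times \kappa$ with $i' \leq i$. Start with the frame $(D_0, D_0 \otimes_F E')$, which satisfies (i), and take unions at limit ordinals. Whenever a frame has been constructed, index its partial isomorphisms by $\kappa$, so that each occurs $\kappa$ times. To pass from $i$ to $i+1$, apply Proposition \ref{prop:step} to the transport of the partial isomorphism of index $i''$ of the frame of index $i'$.

The union of this chain is homogeneous and satisfies (i) and (ii). It satisfies (iii) since the partial isomorphism with $L_1 = M_1 = L_2 = M_2 = O_0$ is treated $\kappa$ times.
\end{proof}

\subsection{The stabilizer of a lattice}

\begin{proposition}\label{prop:stab}
Let $(D,O)$ be as in Proposition \ref{prop:homog}. Then
\[ R := \{ d \in D \mid dO \subset O \} \]
is a simple principal ideal domain, and $? \otimes_R O$ is an equivalence from $\rmod R$ to $\cA$.
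\end{proposition}

\begin{proof}
Homogeneity, applied to isomorphisms between zero modules, shows that every lattice is of the form $dO$. Also, for $b \in D^\times$, we have $aO \subset bO$ if and only if $a \in bR$. Let $a, b \in R$ be non-zero.

Write $aO + bO = cO$. Then $c \in R$ and $a = ca_1$, $b = cb_1$, where $a_1, b_1 \in R$ and $a_1 O + b_1 O = O$. Multiplication by $a_1$ induces an isomorphism
\[ O/(O \cap a_1^{-1} b_1 O) \longrightarrow O/b_1 O. \]
It is realized by a unit $u$ of $R$. Thus $(a_1 - u) O \subset b_1 O$, that is, $a_1 - u \in b_1 R$. Hence $aR + bR = cR$.

Likewise, write $a^{-1} O \cap b^{-1} O = c^{-1} O$, for a new element $c$. Then $c \in R$ and $a = a_1 c$, $b = b_1 c$, where $a_1, b_1 \in R$ and $a_1^{-1} O \cap b_1^{-1} O = O$. Multiplication by $a_1$ induces an isomorphism
\[ b_1^{-1} O/O \longrightarrow (O + a_1 b_1^{-1} O)/O, \]
again realized by a unit $u$ of $R$. Thus $(a_1 - u) b_1^{-1} \in R$, and hence $Ra + Rb = Rc$.

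The length of $O/aO$ is additive in $a \in R \setminus \{0\}$, and vanishes only on units. So each non-zero one-sided ideal is generated by any element for which this length is minimal. By Proposition \ref{prop:homog} (i), every object of $\cA$ is isomorphic to some $O/aO$ with $a \in R \setminus \{0\}$. As $\cA \neq 0$, the ring $R$ is not a division ring, and so it is a principal ideal domain.

Since $(R/aR) \otimes_R O = O/aO$, our functor takes values in $\cA$ and is essentially surjective. It is fully faithful if the map
\[ \Hom_R(R/aR,R/bR) = \{ x \in R \mid xa \in bR \}/bR \longrightarrow \Hom_\Lambda(O/aO,O/bO) \]
is always bijective. It is injective, as $xO \subset bO$ implies $x \in bR$. Let $f : O/aO \to O/bO$ have kernel $L/aO$ and image $M/bO$. The induced isomorphism $O/L \to M/bO$ is realized by some $x \in D^\times$. Then $xO \subset O$ and $xaO \subset bO$, so $x$ gives a preimage of $f$.

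In particular, every object of $\rmod R$ is cyclic. If $I$ is a non-zero two-sided ideal, then $(R/I)^2$ is therefore a quotient of $R/I$. Comparing lengths gives $I = R$.
\end{proof}

We have thus obtained the following characterization.

\begin{theorem}\label{thm:real}
Let $F$ be a perfect field. A non-zero, essentially small, $F$-linear abelian category $\cA$ is equivalent to $\rmod R$ for some principal ideal domain $R$ if and only if it is hereditary and of finite length. One may then take for $R$ a simple $F$-algebra of cardinality at most $\kappa$.
\end{theorem}

\begin{proof}
The condition is sufficient by Propositions \ref{prop:homog} and \ref{prop:stab}. It is necessary, since a Serre subcategory of a hereditary category is hereditary \cite[Lem.~2.2]{Br2}.
\end{proof}

\section{Application to the isogeny category}
\label{sec:app}

\subsection{Some facts on isogeny categories}
\label{subsec:facts}

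Let $k$ be a field and $\kappa := \max(|k|,\aleph_0)$. All group schemes are commutative. The category $\ucC = \cC/\cF$ has at most $\kappa$ isomorphism classes, and its Hom sets have at most $\kappa$ elements. We use the following results of \cite{Br1} and \cite[V.3.6]{DG}, which are surveyed in \cite[\S\S 3.1, 3.2]{Br2}.

\begin{enumerate}
\item[(a)] $\ucC$ is hereditary, of finite length, and unchanged by purely inseparable extensions of $k$. It is $\bQ$-linear in characteristic $0$.

\item[(b)] In characteristic $p > 0$, we have $\ucC \cong \ucS \times \ucU$. Here $\ucS$ is the $\bQ$-linear isogeny category of semi-abelian varieties, and $\ucU$ is that of unipotent groups.

\item[(c)] Let $k$ be perfect of characteristic $p > 0$. The Dieudonn\'e ring is generated by the Witt vectors $W(k)$, the Frobenius $\phi$ and the Verschiebung. Let $B$ be its localization at the ideal generated by the Verschiebung. Then $B$ is a domain whose non-zero left ideals are the $p^n B$. The quotient $B/pB$ is the division ring of fractions $k(\phi)$ of the twisted polynomial ring $k[\phi]$, where $\phi x = x^p \phi$. The category $\ucU$ is anti-equivalent to $B\lmod$.
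\end{enumerate}

In (c), every non-zero element of $B$ is a unit times a power of $p$. So $B$ is a principal ideal domain, and $\ucU \cong \rmod B$ by duality.

\subsection{Generic elements of the completed Dieudonn\'e ring}
\label{subsec:dieu}

In this subsection, $k$ is \emph{infinite} and perfect of characteristic $p > 0$, and pencils are taken over $F = \bQ$. Let $\widehat B$ be the $p$-adic completion of $B$, and set
\[ K = K(k) := \widehat B[1/p], \qquad \Omega = \Omega(k) := W(k)[\phi][1/p] \subset K. \]
Then $K$ is a division ring, complete for the $p$-adic valuation. An embedding of perfect fields $k_0 \to k$ induces an isometric embedding $K(k_0) \to K(k)$. Every element of $K$ lies in $K(k_0)$ for some countable perfect subfield $k_0$. The element $\phi$ is transcendental over $\bQ_p$, as one sees by reduction modulo $p$.

\begin{lemma}\label{lem:center}
The center of $K$ and the centralizer of $\Omega$ in $K$ are both equal to $\bQ_p$. If a map $h \mapsto \sum_i a_i h b_i$, with $a_i, b_i \in K$, vanishes on $\Omega$, then it vanishes on $K$.
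\end{lemma}

\begin{proof}
An element of $k(\phi)$ may be expanded as a Laurent series $\sum_n c_n \phi^n$. If it commutes with the infinite field $k$, then $c_n = 0$ for $n \neq 0$. If it also commutes with $\phi$, then $c_0 \in \bF_p$. By successive approximation, an element of $\widehat B$ which centralizes $\Omega$ lies in $\bZ_p$. This proves the first assertion.

For the second one, suppose that a non-zero tensor $\sum_{i=1}^r a_i \otimes b_i \in K \otimes_{\bQ_p} K$ gives the zero map on $\Omega$, with $r$ minimal. Then the $a_i$ are linearly independent, and so are the $b_i$. We may assume that $b_1 = 1$. For $e, h \in \Omega$, we get $\sum_{i \geq 2} a_i h (e b_i - b_i e) = 0$. By minimality, all the $b_i$ centralize $\Omega$. So $r = 1$ and $a_1 \Omega = 0$, which is absurd.
\end{proof}

We will use Amitsur's theorem \cite{Amitsur}: \emph{if a division ring $K$ has infinite dimension over its center $C$, then no non-zero element of the free product $K *_C C\langle x_1,\ldots,x_n \rangle$ vanishes identically on $K^n$}. The next result is a variant of Cohn's specialization lemma (see \cite[Chap.~7]{Cohn}). The subspace $T$ in its proof is the limit of a Wong sequence, as in \cite{IKQS}.

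\begin{lemma}\label{lem:one}
Let $D \subset K$ be a division subring whose center is contained in $\bQ(\phi)$. Let $S$ be a regular pencil over $D$, and let $a \in K$. Then $A_S(\tau)$ is invertible for some $\tau \in a + \Omega$.
\end{lemma}

\begin{proof}
Write $A_S(\tau) = A_0 + \tau A_1$; these matrices act on the right vector space of columns $K^m$. Choose $\tau \in a + \Omega$ such that $A := A_S(\tau)$ has maximal rank, and assume that $A$ is singular.

In suitable bases of the source and the target, $A$ is the block matrix $\left(\begin{smallmatrix} 1 & 0 \\ 0 & 0 \end{smallmatrix}\right)$. Let $G$ be the map in the opposite direction which has the same block form. For $h \in \Omega$, let $(H_{ij})$ be the blocks of $hA_1$. For all $p$-adically small $\lambda \in \bQ^\times$, the maximality of the rank, applied to $A + \lambda h A_1$, gives
\[ H_{22} = \lambda H_{21} (1 + \lambda H_{11})^{-1} H_{12}. \]
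Expanding in powers of $\lambda$, we obtain $H_{22} = 0$ and $H_{21} H_{11}^j H_{12} = 0$ for all $j \geq 0$. In other words, let $\xi$ be a column with $A\xi = 0$, let $\eta$ be a row with $\eta A = 0$, let $n \geq 1$, and set
\[ f(x_1,\ldots,x_n) := \eta \, x_1 A_1 G \, x_2 A_1 G \cdots x_n A_1 \xi. \]
Then $f(h,\ldots,h) = 0$ for all $h \in \Omega$.

By polarization, the sum of $f$ over all permutations of the variables vanishes on $\Omega^n$. It vanishes on $K^n$ by Lemma \ref{lem:center}, applied to one variable at a time. So it is zero in the free product, by Amitsur's theorem. As the terms corresponding to distinct orders of the variables are independent there, we have $f = 0$.

Let $T \subset K^m$ be the additive span of all the vectors $h_1 A_1 G \cdots h_n A_1 \xi$, where $n \geq 1$, $h_i \in K$ and $A\xi = 0$. We have just shown that $T$ lies in the image of $A$. So the subspace
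\[ Y := A^{-1}(T) = \Ker(A) + G(T) \]
has dimension greater than $\dim T$. Both $A$ and $A_1$ map $Y$ to $T$. Moreover, $T$ is a $K$-$K$-sub-bimodule of $K^m$. Hence $A_0 = A - \tau A_1$ maps $Y$ to $T$ as well, and $T$ is the kernel of a matrix $Z$ with entries in the center $\bQ_p$. With $r := \dim T$, we conclude that $ZA_0$ and $ZA_1$ have a common kernel of dimension at least $r + 1$.

Let $C \subset \bQ_p$ be the field generated by the entries of $Z$. The ideals of $D \otimes_\bQ C$ are generated by central elements, and $\bQ(\phi) \otimes_\bQ C$ embeds in $K$. Hence $D \otimes_\bQ C$ embeds in $K$. This ring is noetherian, since $C$ is a finitely generated field, and so it is an Ore domain. Clearing denominators, we get an injective map of right modules $(D \otimes_\bQ C)^{r+1} \to (D \otimes_\bQ C)^m$ whose image is killed by $ZA_0$ and $ZA_1$.

Let $(D',t)$ be the generic extension of $D$. The ring $\Theta := D' \otimes_\bQ C$ is a free left module over $D \otimes_\bQ C$, so our map remains injective over $\Theta$. Compose it with the invertible matrix $A_0 + tA_1$. As the entries of $Z$ are central, this embeds $\Theta^{r+1}$ into the kernel of $Z$ on $\Theta^m$, which is isomorphic to $\Theta^r$. This is impossible over the non-zero noetherian ring $\Theta$.
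\end{proof}

\begin{proposition}\label{prop:dense}
Let $D$ be as in Lemma \ref{lem:one}, and assume that $D$ is countable or that $|D| < |k|$. Then every coset $a + p \widehat B$ in $K$ contains an element which is generic over $D$.
\end{proposition}

\begin{proof}
An $m \times m$ matrix over $K$ has at most $m$ rational eigenvalues. Hence, if $A_S(\tau_0)$ is invertible and $\tau_1 \in K$, then
\begin{equation}\label{eqn:line}
A_S(\tau_0 + \lambda(\tau_1 - \tau_0)) \text{ is invertible for all but finitely many } \lambda \in \bQ.
\end{equation}
Together with Lemma \ref{lem:one}, this shows that the open set of those $\tau$ for which $A_S(\tau)$ is invertible is dense in $K$. If $D$ is countable, there are countably many $S$, and we conclude by Baire's theorem.

Otherwise, choose an infinite perfect subfield $k_0$ with $|k_0| < |k|$, such that $K(k_0)$ contains $D$ and $a$. Then $k$ has infinite transcendence degree over $k_0$. Choose Witt vectors $w_0, w_1, \ldots \in W(k)$ whose components, taken all together, are algebraically independent over $k_0$. Let $k_1$ be the perfect closure of the field that these components generate over $k_0$, and set
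\[ s := \sum_{n \geq 0} p^{n+1} w_n \phi^n \in K(k_1). \]
We show that $a + s$ is generic over $D$.

Let $S$ be regular. By Lemma \ref{lem:one} for the field $k_0$, the matrix $A_S(a + h)$ is invertible for some $h \in \Omega(k_0)$. For every integer $\lambda$ which is $p$-adically close enough to $1$, we may write
\[ (1 - \lambda) h = \sum_{n \geq 0} p^{n+1} c_n \phi^n, \qquad c_n \in W(k_0). \]
As $\lambda$ is a $p$-adic unit, the map $w \mapsto \lambda w + c_n$ is an automorphism of the $k_0$-scheme of Witt vectors. So there is a $k_0$-automorphism of $k_1$ which sends $w_n$ to $\lambda w_n + c_n$ for all $n$. The induced automorphism of $K(k_1)$ is continuous, fixes $K(k_0)$, and sends $a + s$ to
\[ a + \lambda s + (1 - \lambda) h = (a + h) + \lambda (s - h). \]
By (\ref{eqn:line}), we may choose $\lambda$ such that $A_S$ is invertible at this element. Hence $A_S(a + s)$ is invertible.
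\end{proof}

\subsection{The main result}
\label{subsec:main}

The field $k$ is again arbitrary. Recall that $\tucC$ is the quotient of the category $\tcC$ of quasi-compact $k$-group schemes by the subcategory $\Pro(\cF)$ of pro-finite ones.

\begin{theorem}\label{thm:main}
Let $k$ be a field.
\begin{enumerate}
\item[{\rm (i)}] If $k$ is infinite, then there are a principal ideal domain $R$ of cardinality $|k|$ and an equivalence of categories
\[ \bfM : \ucC \stackrel{\cong}{\longrightarrow} R\lmod. \]
In characteristic $0$, one may take for $R$ a simple $\bQ$-algebra.

\item[{\rm (ii)}] If $k$ is finite, then there is such an equivalence with $R$ a product of two principal ideal domains, but none with $R$ a principal ideal domain.

\item[{\rm (iii)}] In both cases, the functor $G \mapsto \Ext^1_R(\bfM(G),R)$ extends to an anti-equivalence from $\Pro(\cC)/\Pro(\cF)$ to the category of all torsion right $R$-modules. It identifies $\tucC$ with the Serre subcategory of those modules in which only finitely many composition factors, counted with multiplicity, correspond to abelian varieties.
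\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) and (ii) for right modules, and then pass to the opposite ring.

(i) In characteristic $0$, apply Theorem \ref{thm:real} with $F = \bQ$. In characteristic $p > 0$, we may assume $k$ perfect. Apply Propositions \ref{prop:homog} and \ref{prop:stab} with $F = \bQ$, $\cA = \ucS$ and $D_0 = \bQ(\phi) \subset K$. We obtain a $\bQ$-algebra $R' \subset D = \bigcup_{i < \kappa} D_i$, which is a principal ideal domain with $\rmod R' \cong \ucS$. Moreover, $t_i \in R'$ for $\kappa$ values of $i$. As $|k(\phi)| = \kappa$, we may choose elements $a_i \in \widehat B$ ($i < \kappa$) such that those with $t_i \in R'$ represent all classes modulo $p$.

Each $D_i$ has cardinality at most $\max(|i|,\aleph_0)$. Its center lies in $\bQ(\phi)$, by Proposition \ref{prop:generic} (iv) and induction. So Propositions \ref{prop:dense} and \ref{prop:generic} (iii) allow us to extend inductively the inclusion $D_0 \subset K$ to an embedding $D \subset K$, with $t_i \in a_i + p \widehat B$ for all $i$. We set
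\[ R := R' \cap \widehat B. \]
Then $R$ maps onto $\widehat B/p \widehat B$. As $p$ is invertible in $R'$, we have $R \cap p^n \widehat B = p^n R$. Therefore
\[ R[1/p] = R', \qquad R/p^n R = B/p^n B \quad (n \geq 1). \]

Let $J$ be a non-zero right ideal of $R$, and write $J[1/p] = aR'$. Multiplying $a$ by a power of $p$, we may assume that its valuation is the least valuation of an element of $J$. Then $a^{-1} J$ is a right ideal of $R$ which contains some $p^n$ and an element of valuation $0$. Such an element is invertible modulo $p^n$, so that $J = aR$. The same argument applies to left ideals. Hence $R$ is a principal ideal domain.

By Fitting's lemma, every object of $\rmod R$ is canonically the direct sum of a module on which $p$ is bijective and a module on which $p$ is nilpotent. The modules of the second kind form the category $\rmod B$. Those of the first kind are $R'$-modules of finite length.

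Conversely, every object of $\rmod R'$ is a finite sum of modules $R'/aR'$, where $a$ has valuation $0$. For such an $a$, multiplication by $p$ is surjective on the module of finite length $R/aR$, and hence bijective. Thus $R'/aR' = R/aR$. We conclude that
\[ \rmod R \cong \rmod R' \times \rmod B \cong \ucS \times \ucU \cong \ucC. \]
In any characteristic, we have $|R| \leq \kappa = |k|$. Equality holds, because the ring $\End_{\ucC}(\bG_a)$ contains $k$ and is a subquotient of $R$.

(ii) The ring $R' \times B$ is suitable, where $R'$ is given by Theorem \ref{thm:real} for $\ucS$. Assume now that $\ucC \cong \rmod R$ for a principal ideal domain $R$. Considering $\bG_m$ and $\bG_a$, we see that $p$ is neither zero nor a unit in $R$. So $R/pR$ has some finite length $r$, and $\bigcap_n p^n R = 0$.

The module $R/p^n R$ corresponds to a unipotent group, and hence to a $B$-module, which is generated by $r$ elements by Nakayama's lemma. Taking endomorphisms, we see that the ring $R/p^n R$ is a quotient of a subring of $M_r(B)$. As $k$ is finite, the Dieudonn\'e ring is a finite module over its center. So $M_r(B)$ satisfies a standard polynomial identity. Then all the $R/p^n R$ satisfy this identity, and so does $R$.

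Let $Y$ be the simple module corresponding to $\bG_m$, and $I$ its annihilator. By Kaplansky's theorem \cite{Kaplansky}, the primitive ring $R/I$ is simple artinian, since it satisfies a polynomial identity. Thus $I = cR$ with $c \neq 0$, and $0 \neq I^2 = cI \neq I$. So $R/I^2$ has finite length, has all its composition factors isomorphic to $Y$, and is not semi-simple. This contradicts the semi-simplicity of the isogeny category of tori.

(iii) The functor is an anti-equivalence from $\ucC$ to $\rmod R$. Hence it extends to an anti-equivalence from $\Pro(\ucC)$ to the category of torsion right modules. Also, $\Pro(\cC)/\Pro(\cF) \cong \Pro(\ucC)$ by \cite[Prop.~2.12]{Br3}.

By Perrin's theorem \cite{Perrin}, the quasi-compact group schemes are the limits of the filtered inverse systems of algebraic groups with affine transition maps. This identifies $\tcC$ with a full subcategory of $\Pro(\cC)$.

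For $G \in \cC$, let $\gamma(G)$ be the number of abelian varieties in a composition series of $G$ in $\ucC$. Then $\gamma$ is additive, and vanishes exactly on the affine groups. So an object of $\Pro(\cC)$ lies in $\tcC$ if and only if $\gamma$ is bounded on its algebraic quotients. Thus $\tcC$ is the preimage in $\Pro(\cC)$ of the Serre subcategory described in the statement. Passing to the quotient by $\Pro(\cF)$ gives the assertion.
\end{proof}

\subsection{Comparison with triangular matrix rings}
\label{subsec:comp}

Let $T$ run over the simple tori and $A$ over the simple abelian varieties, up to isogeny. Let $D_T$ and $D_A$ be the opposites of their endomorphism rings in $\ucC$; they have finite dimension over $\bQ$. Set $M_{T,A} := \Ext^1_{\ucC}(A,T)$. By the Weil--Barsotti formula, $M_{\bG_m,A} = \widehat A(k) \otimes \bQ$, where the dual abelian variety $\widehat A$ is isogenous to $A$.

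The ring $R_0$ of \cite[\S 3.2.5]{Br2} is obtained from
\[ \begin{pmatrix} \bigoplus_A D_A & 0 \\ \bigoplus_{T,A} M_{T,A} & \bigoplus_T D_T \end{pmatrix} \]
as follows. In positive characteristic, one takes the product with $B$. In characteristic $0$, one adds a diagonal summand $k$ and off-diagonal summands $H^1(A,\mathcal O_A)^*$. Its modules are understood to be the direct sums of their components for the diagonal idempotents.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[{\rm (i)}] If $A(k)$ has infinite rank for some abelian variety $A$, then $\ucC$ is not equivalent to $R_0\lmod$.

\item[{\rm (ii)}] Assume in addition that $k$ is countable. Under any equivalence of $\ucC$ with a Serre subcategory of a module category, $\bG_m$ corresponds to a module of infinite dimension over its endomorphism ring $\bQ$.

\item[{\rm (iii)}] For any field $k$, neither $\tucC$ nor $\cC$ is equivalent to a Serre subcategory of a module category.
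\end{enumerate}
\end{proposition}

\begin{proof}
(i) Attach to a length category the set of infinite cardinals of the form $\dim_{\End(Y)} \Ext^1(X,Y)$, where $X$ and $Y$ are simple. For both of our categories, only the pairs $(X,Y) = (A,T)$ can contribute; for $\ucC$, see \cite[\S\S 3.1, 3.2]{Br2}.

For $\ucC$ we get the set $\Sigma$ of infinite values of $\dim_\bQ M_{T,A}$, which is non-empty by assumption. For $R_0\lmod$, the corresponding extension group is the dual space $\Hom_{D_T}(M_{T,A},D_T)$, so we get $\{ 2^\mu \mid \mu \in \Sigma \}$. These two sets have different least elements.

(ii) Let $X$ and $Y$ be the modules corresponding to $A$ and $\bG_m$, over some ring $R$. If $Y$ has finite dimension over $\bQ$, with dual $Y^*$, then $\Ext^1_R(X,Y)$ is the dual of the $\bQ$-vector space $\Tor_1^R(Y^*,X)$. So its dimension is finite or uncountable. But $\widehat A(k) \otimes \bQ$ has dimension $\aleph_0$.

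(iii) If a module is the supremum of an increasing sequence of submodules, then every non-zero submodule meets one of them non-trivially. This fails in $\cC$, where $\bG_m$ is the supremum of the $\mu_{2^n}$, which all meet $\mu_3$ trivially.

It also fails in $\tucC$. Indeed, passing to rational characters shows that the product of countably many copies of $\bG_m$ is the supremum of its finite partial products, and that each of them meets the diagonal $\bG_m$ trivially.
\end{proof}

\begin{remarks}
(i) The assumption of Proposition \ref{prop:sharp} (i) holds for every algebraically closed field which is not algebraic over a finite field \cite{FJ}. Part (ii) rules out all basic rings when $k = \overline{\bQ}$, since a simple module over a basic ring has dimension $1$ over its endomorphism ring. Part (iii) shows that the change of variance in Theorem \ref{thm:main} (iii) cannot be avoided, and that Theorem \ref{thm:main} (i) has no covariant analogue for $\cC$ itself.

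\medskip

\noindent
(ii) The step of \cite{Br2} which fails is assumption (e) of its \S 2.5. The isogeny category of pro-tori is anti-equivalent to a category of semi-simple modules, but it is not equivalent to one. Proposition \ref{prop:sharp} does not affect the assertions of \cite[Thm.~3.5]{Br2} on heredity and on the existence of enough projectives.
\end{remarks}

\end{document}
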